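\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Range}{Range}

\begin{document}

\title{Stationary Distributions of Permutation Processes without Coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the stationary distributions of an irreducible,
shift invariant permutation process on $\mathbb{Z}^d$ are the mixtures of
homogeneous product measures. This contains both of Kovchegov's
classification theorems, and needs neither symmetry of the rates nor his
conditions on the ranges of the permutations. The proof consists of an
elementary maximum principle and the mean ergodic theorem. It uses no
coupling and does not distinguish recurrence from transience.
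\end{abstract}

\section{Introduction.}

Let $S=\mathbb{Z}^d$. In the symmetric exclusion process, a configuration
$\eta\in\{0,1\}^S$ evolves by random transpositions $\tau_{x,y}$, each of
which exchanges the contents of two sites. Following a suggestion of
T.~Liggett, Y.~Kovchegov \cite{kovchegov} replaced the transpositions by a
family $\Sigma$ of permutations $\sigma$ of $S$ for which
$\Range(\sigma)=\{x:\sigma(x)\neq x\}$ is finite and nonempty. The resulting
\emph{permutation process} makes the transitions
$$\eta\rightarrow\eta\circ\sigma^{-1}\quad\text{at rate}\quad q(\sigma)>0,
\qquad\sigma\in\Sigma.$$

\begin{example}
On $\mathbb{Z}$, rotate each block of three consecutive sites to the right
at rate $1$ and to the left at rate $p\geq0$. A permutation process is called
\emph{symmetric} if inverse permutations have equal rates. Here this means
$p=1$.
\end{example}

We write $\mathcal{I}$ for the stationary distributions, $\mathcal{S}$ for
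the shift invariant probability measures on $\{0,1\}^S$, and $\nu_\rho$ for
the product measure of density $\rho$. A subscript $e$ denotes extreme
points. The two main results of \cite{kovchegov} (Theorems 1 and 3 there)
concern irreducible, shift invariant rates that satisfy three further
conditions, recalled in Section \ref{main}.

\begin{thm*}
If the process is symmetric, then
$\mathcal{I}_e=\{\nu_\rho:0\leq\rho\leq1\}$.
\end{thm*}

\begin{thm*}
With or without symmetry,
$(\mathcal{I}\cap\mathcal{S})_e=\{\nu_\rho:0\leq\rho\leq1\}$.
\end{thm*}

For exclusion processes, the first statement is due to T.~Liggett
\cite{liggett73,liggett74} and F.~Spitzer \cite{spitzer}, and the second to
Liggett \cite{liggett76}; see also Chapter VIII of \cite{liggett85}. The
proofs in \cite{kovchegov} follow theirs. The first theorem is reduced to the
constancy of all bounded harmonic functions of the $n$-particle process. That
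is proved by a coupling in the recurrent case and by comparison with
independent walks in the transient case. The second theorem takes another
coupling. Later treatments of related models, such as \cite{gs,kr,rw}, also
rest on couplings.

We prove both theorems at once, bypassing the description of all bounded
harmonic functions. We only need to know that such a function is close to its
supremum on arbitrarily large balls. Applied to the increments of the
correlation function of a measure $\mu\in\mathcal{I}$, this fact shows that
$\mu$ is shift invariant. Applied to the correlation function itself, it
shows that its supremum and infimum are limits of spatial averages, and the
ergodic theorem gives the two limits the same value.

The tools are classical. The first step adapts the telescoping proof of the
Choquet--Deny theorem \cite{cd} (see Chapter XI of \cite{feller}, and
\cite{margulis} for a related use of Harnack's inequality). The averaging in
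the second step is that of the ergodic proof of de Finetti's theorem
\cite[Section 1.1]{kallenberg}. F.~Redig and F.~Sau \cite[Theorem 3.3]{rs}
also use spatial averages of duality functions to identify product measures.
Our observation is that these two arguments together suffice.

\subsection{The rates and the construction of the process.}\label{rates}

As in \cite{kovchegov}, we make three standing assumptions. The rates are
\emph{shift invariant}: every translate $x\mapsto\sigma(x-z)+z$ of
$\sigma\in\Sigma$ is in $\Sigma$ and has rate $q(\sigma)$. They are
\emph{irreducible}: any site can be sent to any other by a product of members
of $\Sigma$. Finally,
$$M:=\sum_{\sigma:\,0\in\Range(\sigma)}q(\sigma)<\infty.$$

We use the usual graphical construction. Give each $\sigma\in\Sigma$ an
independent Poisson clock of rate $q(\sigma)$. Starting from site $x$ at time
$t$, go backwards in time, and apply $\sigma^{-1}$ to the current site at
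each ring of the clock of $\sigma$. This path jumps at rate $M$, and
$\eta_t(x)$ is the value of $\eta_0$ at its endpoint. Let $S_t$ be the
semigroup of $\eta_t$.

\subsection{Duality.}

Let $Y_n$ be the collection of $n$-point subsets of $S$. The backward paths
from the points of a set $A\in Y_n$ form a Markov chain $A_t$ on $Y_n$, which
jumps from $A$ to $\sigma^{-1}A$ at rate $q(\sigma)$. Its total jump rate is
at most $nM$. A bounded function $h$ on $Y_n$ is \emph{harmonic} if
\begin{equation}\label{harm}
\sum_{\sigma:\,\Range(\sigma)\cap A\neq\emptyset}
q(\sigma)\,[h(\sigma^{-1}A)-h(A)]=0\qquad\text{for all }A\in Y_n.
\end{equation}

A probability measure $\mu$ on $\{0,1\}^S$ is determined by its
\emph{correlation function}
$$\widehat\mu(A)=\int\prod_{x\in A}\eta(x)\,d\mu,
\qquad A\subset S\text{ finite}.$$
Whether or not the rates are symmetric, the construction gives
\begin{equation}\label{dual}
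\widehat{\mu S_t}(A)=E^A\,\widehat\mu(A_t).
\end{equation}
Since $\widehat{\nu_\rho}(A)=\rho^{|A|}$, every mixture of the $\nu_\rho$ is
stationary. If $\mu\in\mathcal{I}$, then differentiating (\ref{dual}) at
$t=0$ shows that $\widehat\mu$ is harmonic on each $Y_n$.

\section{Stationary distributions.}\label{main}

The additional conditions of \cite{kovchegov} are that the ranges have
bounded size, that the ratios of rates of permutations with a common range
are bounded, and that
\begin{equation}\label{full}
\text{every permutation with the same range as a member of $\Sigma$ is in
$\Sigma$.}
\end{equation}
In this section we assume only (\ref{full}), and Section \ref{general}
removes that too.

\begin{thm}\label{class}
The stationary distributions are exactly the mixtures
$\int\nu_\rho\,\gamma(d\rho)$, where $\gamma$ is a probability measure on
$[0,1]$. In particular,
$$\mathcal{I}_e=(\mathcal{I}\cap\mathcal{S})_e
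=\{\nu_\rho:0\leq\rho\leq1\}.$$
\end{thm}

Let $|x|$ be the supremum norm of $x\in\mathbb{Z}^d$. Call $A,B\in Y_n$
\emph{$L$-close} if they can be listed as $A=\{x_1,\dots,x_n\}$ and
$B=\{y_1,\dots,y_n\}$ with $|x_i-y_i|\leq L$ for all $i$. We deduce Theorem
\ref{class} from the following maximum principle, which is proved in Section
\ref{maxproof}.

\begin{thm}\label{max}
Let $h$ be a bounded harmonic function on $Y_n$. For every $L$ and every
$\varepsilon>0$ there is an $A\in Y_n$ such that
$h(B)\geq\sup h-\varepsilon$ for all $B$ that are $L$-close to $A$.
\end{thm}

\subsection{Proof of Theorem \ref{class}.}

Let $\mu\in\mathcal{I}$, let $n\geq1$, and let $h$ be the restriction of
$\widehat\mu$ to $Y_n$. It is harmonic, with values in $[0,1]$.

\medskip\noindent\textbf{Shift invariance.}
Fix $z\in S$. The function $g(A)=h(A+z)-h(A)$ is bounded and harmonic,
because the rates are shift invariant. Given $k\geq1$, apply Theorem
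\ref{max} to $g$ with $L=k|z|$ and $\varepsilon=1/k$. The resulting set $A$
satisfies
$$1\geq h(A+kz)-h(A)=\sum_{j=0}^{k-1}g(A+jz)\geq k\sup g-1.$$
As $k$ is arbitrary, $\sup g\leq0$. Thus $h(A+z)\leq h(A)$ for all $A$ and
$z$, and using $-z$ gives equality. This holds for every $n$, so
$\mu\in\mathcal{S}$.

\medskip\noindent\textbf{Averaging.}
Let $\Lambda=\{1,\dots,L\}^d$ and
$\bar\eta_L(x)=L^{-d}\sum_{v\in\Lambda}\eta(x+v)$. The mean ergodic theorem
\cite{krengel} states that, for $\mu\in\mathcal{S}$, the averages over
$\Lambda$ of the translates of a function in $L^2(\mu)$ converge in
$L^2(\mu)$ to a shift invariant function. Hence there is a shift invariant
$r=r(\eta)\in[0,1]$ with
$$\delta_L:=\int|\bar\eta_L(x)-r|\,d\mu\rightarrow0
\qquad\text{as }L\rightarrow\infty.$$
Here $\delta_L$ does not depend on $x$, since $\mu$ and $r$ are shift
invariant. For every $A=\{x_1,\dots,x_n\}\in Y_n$, replacing one factor at a
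time gives
\begin{equation}\label{avg}
\Big|\int\prod_{i=1}^n\bar\eta_L(x_i)\,d\mu-\int r^n\,d\mu\Big|
\leq n\delta_L.
\end{equation}
The first integral is the average of
$\widehat\mu(\{x_1+v_1,\dots,x_n+v_n\})$ over
$(v_1,\dots,v_n)\in\Lambda^n$. Except in a fraction at most $n^2L^{-d}$ of
the terms, the $n$ sites are distinct, and so form a set that is $L$-close to
$A$. Choose $A$ by applying Theorem \ref{max} to $h$ with $\varepsilon=1/L$.
Then (\ref{avg}) yields
$$\Big|\sup h-\int r^n\,d\mu\Big|\leq n\delta_L+n^2L^{-d}+L^{-1}.$$
Letting $L\rightarrow\infty$, we get $\sup h=\int r^n\,d\mu$. Applying
Theorem \ref{max} to $-h$ instead gives the same value for $\inf h$.
Therefore $\widehat\mu(A)=\int r^{|A|}\,d\mu$ for every finite $A$. That is,
$\mu=\int\nu_\rho\,\gamma(d\rho)$, where $\gamma$ is the law of $r$.

\medskip
We saw from (\ref{dual}) that every mixture is stationary. A mixture
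determines the moments of $\gamma$, and hence $\gamma$. So
$\gamma\mapsto\int\nu_\rho\,\gamma(d\rho)$ is an affine bijection onto
$\mathcal{I}=\mathcal{I}\cap\mathcal{S}$, and the extreme points correspond
to the point masses. \hfill$\square$

\subsection{Proof of Theorem \ref{max}.}\label{maxproof}

The function $u=\sup h-h$ is nonnegative and harmonic, and $\inf u=0$. It is
therefore enough to prove a Harnack inequality: for each $L$ there is a
constant $C$ such that
\begin{equation}\label{harnack}
u(B)\leq C\,u(A)\qquad\text{whenever $A$ and $B$ are $L$-close.}
\end{equation}
Since $u\geq0$, equation (\ref{harm}) gives
\begin{equation}\label{step}
u(\sigma^{-1}A)\leq\frac{nM}{q(\sigma)}\,u(A),
\qquad\sigma\in\Sigma,\ A\in Y_n.
\end{equation}
(If $\Range(\sigma)$ misses $A$, this holds because $q(\sigma)\leq M$.) It
remains to join $A$ to $B$ by such steps at a bounded total cost.

\medskip\noindent\textbf{Transpositions.}
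Let $G$ be the set of permutations $\pi$ of finite range for which there is a
constant $C_\pi$ such that $u(\pi'A)\leq C_\pi u(A)$ for all $A\in Y_n$ and
all translates $\pi'$ of $\pi$. This set is closed under translation and
composition. Its elements have finite order, so it is a group, and it
contains $\Sigma$ by (\ref{step}).

We claim that $G$ contains all transpositions. Let $x\neq y$ lie in the range
$R$ of a member of $\Sigma$. If $\tau_{x,y}A\neq A$, then $A$ contains just
one of the two sites, say $x$. List $R$ in the order
$$x,\quad\text{the rest of }R\cap A,\quad y,\quad
\text{the rest of }R\setminus A.$$
The cycle given by this list maps $A$ to $\tau_{x,y}A$, and it lies in
$\Sigma$ by (\ref{full}). There are only finitely many cycles on $R$, so
$\tau_{x,y}\in G$. By irreducibility, these pairs $\{x,y\}$ are the edges of
a connected graph on $S$. The transpositions along the edges of a connected
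graph generate all transpositions, which proves the claim.

\medskip\noindent\textbf{From $A$ to $B$.}
Up to translation there are finitely many pairs $x,y$ with $|x-y|\leq nL$. So
there is a $K\geq1$ with $u(\tau_{x,y}A)\leq Ku(A)$ for all such pairs and
all $A\in Y_n$.

Let $A=\{x_1,\dots,x_n\}$ and $B=\{y_1,\dots,y_n\}$ with $|x_i-y_i|\leq L$.
Put particle $i$ at $x_i$, and call $y_i$ its target. For $i=1,\dots,n$ in
turn, transpose the current site of particle $i$ with its target, unless it
is already there. This does not disturb the particles already placed. Nor
does it increase the sum of the distances to the targets: if particle $i$
travels a distance $\ell$, its own term drops by $\ell$, and at most one
other term rises, by at most $\ell$. The sum is initially at most $nL$, so
each transposition used has length at most $nL$. This proves (\ref{harnack})
with $C=K^n$. \hfill$\square$

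\section{General case: no condition on the ranges.}\label{general}

Both classification theorems of \cite{kovchegov} are now proved. A little
group theory also covers families that violate (\ref{full}), such as the
example in the introduction with $p=0$.

\begin{thm}\label{all}
Theorems \ref{class} and \ref{max} hold under the standing assumptions of
Section \ref{rates} alone.
\end{thm}

\noindent\textit{Proof:}
Condition (\ref{full}) served only to show that the group $G$ of Section
\ref{maxproof} contains all transpositions. We obtain this instead from the
classical three-cycle argument for permutation groups (compare
\cite[Section 3.3]{dm}).

Take $\sigma\in\Sigma$, and let $x$ be the lexicographically last point of
its range. Let $\pi$ be the translate of $\sigma$ whose range has $x$ as its
first point, and put $y=\pi(x)$. The two ranges meet only in $x$. Hence
$\sigma(y)=y$, and $\pi$ agrees with $\tau_{x,y}$ on $\Range(\sigma)$. It
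follows that $G$ contains the three-cycle
$$c=\pi\sigma\pi^{-1}\sigma^{-1}
=\tau_{x,y}\,\sigma\,\tau_{x,y}\,\sigma^{-1}
=\tau_{x,y}\,\tau_{\sigma(x),y}.$$
Any two subsets of $\{x,y,\sigma(x)\}$ of equal size are related by a power
of $c$. So $\tau_{x,y}A\in\{A,cA,c^2A\}$ for every $A$, and therefore
$\tau_{x,y}\in G$.

Write $a\sim b$ if $a=b$ or $\tau_{a,b}\in G$. Conjugating transpositions
shows that this is an equivalence relation, preserved by $G$ and by the
shifts. The class of $x$ contains $x+\mathbb{Z}(y-x)$, so it is infinite.
Each member of $\Sigma$ has finite range, hence fixes a point of this class,
and hence maps the class to itself. By irreducibility the class is all of
$S$. Thus $G$ contains every transposition. \hfill$\square$

\end{document}
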